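# Finite and positive Green–Kubo viscosities for fluids with conservative, dissipative and stochastic interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized Green–Kubo formula of Ernst and Brito represents a transport coefficient under the assumption that the coefficient exists. We consider the dissipative particle dynamics fluid in $d\ge3$ dimensions, with central friction of finite range and a soft repulsive potential. We prove that the Laplace-regularized formulas for its shear and bulk viscosity lie between two positive constants, uniformly in the volume and down to the diffusive frequency of the box. Density, friction and potential are fixed, and no kinetic or mean field limit is taken. The lower bound holds at every density. The upper bound requires only a static Poincaré inequality. That inequality holds in an explicit range of activities, and at every density for a class of potentials that includes the ideal fluid. As a consequence the Helfand moment is diffusive.

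## I. Introduction

Particle models with friction and noise are widely used in place of Navier–Stokes fluids, and their viscosities are often measured through equilibrium time correlation functions. For such systems Ernst and Brito [1] derived the generalized Green–Kubo formula

$$\mu=\mu_\infty+\int_0^\infty dt\,\mathcal C(t),\qquad \mathcal C(t)=V^{-1}\langle J_\epsilon e^{t\mathcal L}J\rangle . \tag{1}$$

Here $\mu_\infty$ is an instantaneous contribution, $\mathcal L$ is the generator, and $J_\epsilon$ is the conjugate of the current $J$. A related expression appears in Ref. [2], and an Einstein–Helfand form in Ref. [3]. For dissipative particle dynamics (DPD) [4], Eq. (1) has since been tested in simulations [5] and rederived by another route [6]. Kinetic theory gives approximate values [7].

These derivations do not show that (1) stays finite in the thermodynamic limit. In two dimensions long time tails are expected to make it diverge [8]. Nor do they exclude that the time integral cancels $\mu_\infty$.

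The closest rigorous results that we know concern lattices. The viscosity of certain stochastic lattice gases is finite in three dimensions [9] and infinite in two [10]. For crystals with momentum-conserving noise, the heat conductivity is bounded in $d\ge3$ [11]. For Hamiltonian particles in the continuum with conservative noise, Refs. [12,13] treat the Euler scale and ergodicity. To our knowledge no two-sided, volume-independent bounds on the viscosity have been published for a continuum fluid with conservative forces and conserved momentum.

The aim of this paper is to prove such bounds for DPD. In a periodic box of side $L\ge L_0$ we show that the shear and the bulk viscosity satisfy

$$0<c\le\mu(z)\equiv\mu_\infty+\int_0^\infty dt\,e^{-zt}\mathcal C(t)\le C<\infty\qquad (L^{-2}\le z\le1), \tag{2}$$

with $c,C$ independent of $z$ and $L$. The lower bound holds at every activity $a$. The upper bound holds whenever the Gibbs state satisfies the Poincaré inequality (9) below. For a pair potential $U$, in units of $k_BT$, a sufficient condition is

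$$1+a\inf_k\hat f(k)>0,\qquad f=1-e^{-U}, \tag{3}$$

where $\hat f$ is the Fourier transform. This covers $a\int f<1$ for all the potentials considered, and all densities if $f$ is positive definite. We prove bounds, and do not prove that $\mu(z)$ has a limit.

There are two obstacles. First, at any density a positive fraction of the particles has no neighbor within the range of the noise. Second, the potential part of the stress is independent of the velocities, so the noise does not act on it at all.

For the first obstacle we use commutators of the noise with the streaming, in the tradition of Refs. [13,14]. We combine them with a rare auxiliary cluster, an idea familiar from kinetically constrained lattice gases [15]. For the second we construct a corrector linear in the velocities, as in the theory of hypocoercivity [16], from an auxiliary birth and death process.

Section II defines the model and writes $\mu(z)$ as a dissipation. Section III shows that this dissipation controls momentum exchange between particles that are not in contact. In Sec. IV we deduce (2) and its Einstein–Helfand version, and Sec. V contains conclusions. Equilibrium estimates are proved in Appendix A.

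## II. Model and dissipation identity

### A. The DPD fluid

We set the particle mass and $k_BT$ equal to 1. A configuration $\Gamma$ consists of particles $x_i=(r_i,v_i)$ in a periodic cube of volume $V=L^d$, with $d\ge3$. Averages $\langle\cdots\rangle$ are grand canonical at activity $a>0$. The corresponding $L^p$ norms are $\|\cdot\|_p$, with $\|\cdot\|=\|\cdot\|_2$, and an asterisk denotes the adjoint.

The potential $U$ and the noise amplitude $s$ are smooth, nonnegative, radial functions on $\mathbb R^d$ that vanish for $|r|\ge r_c$. In a suitable unit of length we assume

$$s\ge s_0>0\ \text{ for }|r|\le1,\qquad |r|s\le s_1,\qquad|\nabla U|\le s_1|r|s . \tag{4}$$

With $\mathcal L_C$ the Liouville operator of the conservative dynamics, the generator is

$$\mathcal L=\mathcal L_C-\sum_{i<j}X_{ij}^*X_{ij},\qquad X_{ij}=s(r_{ij})Y_{ij},\qquad Y_{ij}=r_{ij}\cdot(\partial_{v_i}-\partial_{v_j}). \tag{5}$$

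It describes the friction force $-s^2(r_{ij}\cdot v_{ij})r_{ij}$ and the random force $\sqrt2\,s\,r_{ij}\dot W_{ij}$ of Ref. [4]. The conservative force $F_{ij}$ is central as well, so (4) gives

$$F_{ij}\cdot(\partial_{v_i}-\partial_{v_j})=\kappa_{ij}X_{ij},\qquad|\kappa_{ij}|\le s_1 . \tag{6}$$

We write $X\Phi$ for the array $(X_{ij}\Phi)$, and $X^*\xi=\sum_{i<j}X^*_{ij}\xi_{ij}$. Norms and scalar products of arrays include the sum over pairs.

Fix a symmetric matrix $E\ne0$ and put $m_{ij}=s(r_{ij})\,r_{ij}\cdot Er_{ij}$. The conservative and dissipative stresses are

$$J_C=\sum_iv_i\cdot Ev_i+\sum_{i<j}\kappa_{ij}m_{ij}-c_1N-c_0,\qquad J_D=-X^*m . \tag{7}$$

The constants $c_0,c_1$ make $J_C$ orthogonal to $1$ and to the particle number $N$. Energy is not conserved and is not subtracted. In (1),

$$J=J_C+J_D,\qquad J_\epsilon=J_C-J_D,\qquad\mu_\infty=\|m\|^2/V .$$

The choice $E_{xy}=E_{yx}=1/2$, with other entries zero, gives the shear viscosity. The choice $E=\mathbb 1/d$ gives the bulk viscosity.

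Let $x=(x_1,\dots,x_n)$ be additional particles and $\varphi(x)$ their Maxwellian. Let $\lambda(x,\Gamma)\le1$ be the Boltzmann factor of the potential energy needed to insert them. The definition of the ensemble gives the Georgii–Nguyen–Zessin identity

$$\Big\langle\sum_Pg(x_P,\Gamma\setminus P)\Big\rangle=a^n\int dx\,\varphi(x)\langle\lambda(x,\Gamma)g(x,\Gamma)\rangle , \tag{8}$$

where $P$ runs over ordered $n$-tuples of distinct particles. Since $\lambda\le1$, local particle numbers have all exponential moments, and $\lambda^{-1}$ has all moments, uniformly in $L$.

Write $D_xG=G(\Gamma\cup x)-G(\Gamma)$ for the effect of adding one particle, or $D_rG$ if $G$ depends only on positions. The static hypothesis is that for such $G$

$$\operatorname{Var}G\le C_P\,a\int dr\,\langle\lambda(r,\Gamma)(D_rG)^2\rangle , \tag{9}$$

with $C_P$ independent of $L$. That (3) implies (9) follows by the method of Refs. [17,18], which is recalled in Appendix A3.

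The precise result is the following. *Under (4) the lower bound in (2) holds for every $a>0$. If (9) holds as well, then so does the upper bound.*

The constants depend on $s$ only through $r_c,s_0,s_1$. By approximation at fixed $L$, the bounds therefore extend to the usual weight $|r|s\propto(1-|r|/r_c)_+$. Its coefficients are locally Lipschitz except at coincident positions, which are almost surely never reached.

### B. Dissipation identity

Let $\Psi=(z-\mathcal L)^{-1}J$ and $\xi=m+X\Psi$. The resolvent equation reads

$$\mathcal L_C\Psi=z\Psi+X^*\xi-J_C . \tag{10}$$

Since $\mathcal L_C$ is antisymmetric, $\langle J\Psi\rangle=z\|\Psi\|^2+\|X\Psi\|^2$. This is the standard energy identity at fixed $N$. Elliptic regularization gives $X\Psi\in L^2$, and Friedrichs mollification with a velocity cutoff gives the equality.

Using $J_\epsilon=J+2X^*m$ we obtain

$$\mathcal E^2\equiv V\mu(z)=\|\xi\|^2+z\|\Psi\|^2=\langle m\cdot\xi\rangle+\langle J_C\Psi\rangle . \tag{11}$$

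From now on $L^{-2}\le z\le1$, so that $\|\Psi\|\le L\mathcal E$. Derivatives of $\Psi$ are understood weakly. At fixed $N$, the functions against which they are averaged are smooth and have derivatives of polynomial growth in the velocities.

In summary, (2) says that $\mathcal E$ is of exact order $\sqrt V$.

## III. Momentum exchange between distant particles

The array $\xi$ controls $Y_{jk}\Psi+r_{jk}\cdot Er_{jk}$ only for pairs in contact. In this section we extend the control, in a weak sense, to other pairs. Inequality (9) is not used.

### A. Marked particles

For a point $y$ of the box put $\rho(r)=1+|r-y|$, $\rho_i=\rho(r_i)$ and $\nabla_i=\partial/\partial x_i$. With $\gamma=1/8$, define for a function $\Phi(\Gamma)$ the pointwise norm

$$|\Phi|_y^2=\Phi^2+\sum_i\rho_i^{2\gamma}|\nabla_i\Phi|^2+\sum_{i,j}(\rho_i\rho_j)^\gamma|\nabla_i\nabla_j\Phi|^2 . \tag{12}$$

It satisfies $|\Phi\Phi'|_y\le C|\Phi|_y|\Phi'|_y$.

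We consider families $\Phi_y(x,\Gamma)$ that may also depend on a fixed number of *marked* particles $x$. Let $[x]=1+\sum_l(|r_l-y|+|v_l|)$. A family is *regular* if

$$\big\|\,|\partial^m_{x,x'}\Phi_y(x,\Gamma\cup x')|_y\,\big\|_p\le C\,[x,x']^{C'} \tag{13}$$

for any number of further particles $x'$, any derivative $\partial^m$ of order $m$, and any $p<\infty$. The constants may depend on these three choices, but not on $y$ or $L$. The factors $\lambda^{\pm1}$ are regular, and so are products of regular families.

For a test function $G_y(x,\Gamma)$ we introduce a pairing and a scale of norms,

$$(G|\Phi)=\int_V dy\int dx\,\langle G_y(x,\Gamma)\Phi(x,\Gamma)\rangle ,$$

$$\mathcal N_p(G)=\sup_y\sum_{m\le p}\Big(\int dx\,\varphi(x)[x]^{p^2}\big\langle|\partial_x^m(G_y/\varphi)|_y^p\big\rangle\Big)^{1/p}. \tag{14}$$

Marked positions range over $\mathbb R^d$, and are reduced modulo $L$ when inserted in $\Gamma$. Accordingly, sums over $P$ include periodic images.

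Let $T_t$ be the flow in which the marked particles move freely and $\Gamma$ follows its own conservative dynamics. It preserves the measure in the pairing. We call its generator $\mathcal T$.

Two facts are proved in Appendices A1 and A2.

(i) Each norm $\mathcal N_p$ of the image of $G$ under a differential operator in $x$ with polynomial coefficients is at most $C\mathcal N_{p'}(G)$ for some $p'$. The same holds for $G\circ T_t$ with $|t|\le1$, if $\gamma$ is halved in the norm of the image.

(ii) Let $\sum'$ run over the pairs in $\Gamma\cup x$ that contain a marked particle. For either value of $\gamma$ and some $p$,

$$\Big(|G|\,\Big|\sum\nolimits'|\xi_{ij}|\Big)\le C\sqrt V\,\mathcal N_p(G)\|\xi\| . \tag{15}$$

Moreover, for a vector-valued test function $H$ there is a function $S(\Gamma)$ such that, for all $\Phi$,

$$\big(\nabla_x\cdot H\,\big|\,\Phi(\Gamma\cup x)\big)=\langle S\Phi\rangle,\qquad\|S\|+\|XS\|\le C\sqrt V\,\mathcal N_p(H). \tag{16}$$

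### B. Pairs in contact at an earlier time

Define $\tilde\Psi(x,\Gamma)=\Psi(\Gamma\cup x)+\sum_lr_l\cdot Ev_l$, with the sum over marked particles. By (6), the Liouville operator of $\Gamma\cup x$ is $\mathcal T+\sum'\kappa_{ij}X_{ij}$. Equations (7) and (10) then give

$$\mathcal T\tilde\Psi=(z\Psi+X^*\xi)(\Gamma\cup x)-\sum\nolimits'\kappa_{ij}\xi_{ij}-J_C(\Gamma)+nc_1 . \tag{17}$$

Thus switching off the forces on the marked particles costs only a term controlled by $\xi$. The last two terms of (17) are independent of $x$.

For two marked particles $l,l'$ let

$$Y^t_{ll'}=(r_{ll'}+tv_{ll'})\cdot(\partial_{v_l}-t\partial_{r_l}-\partial_{v_{l'}}+t\partial_{r_{l'}}).$$

This is the Hamiltonian vector field of $\frac12|r_{ll'}+tv_{ll'}|^2$, and it obeys $Y^t(\Phi\circ T_\tau)=(Y^{t-\tau}\Phi)\circ T_\tau$.

*If $|t|\le1$ and $G$ is supported where $|r_{ll'}+tv_{ll'}|\le1$, then for some fixed $p$*

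$$|(G|Y^t_{ll'}\tilde\Psi)|\le C\,\mathcal N_p(G)\sqrt V\,\mathcal E . \tag{18}$$

To prove this, insert $\tilde\Psi=\tilde\Psi\circ T_t-\int_0^td\tau\,(\mathcal T\tilde\Psi)\circ T_\tau$ and integrate by parts:

$$(G|Y^t\tilde\Psi)=(G\circ T_{-t}|Y^0\tilde\Psi)+\int_0^td\tau\,\big(Y^{t-\tau}(G\circ T_{-\tau})\,\big|\,\mathcal T\tilde\Psi\big).$$

In the first term $|r_{ll'}|\le1$, so that $Y^0\tilde\Psi=\xi_{ll'}/s$ with $s\ge s_0$, and (15) applies. In the second term the test function is a divergence in $x$. It therefore annihilates the last two terms of (17). The force term is bounded by (15). By (16) the remaining term has the form $z\langle S\Psi\rangle+\langle XS\cdot\xi\rangle$. Together with (i) and (11), this proves (18).

### C. Seeds

Let $\delta=1/(100d)$, and let $\hat e_l$ be the coordinate unit vectors. A *seed* is an ordered group of $d+2$ particles $o,o',1,\dots,d$ for which $|r_{o'}-r_o|$, all $|r_l-r_o-\hat e_l/2|$, and all speeds are less than $\delta$. It is *perfect* if these quantities are less than $\delta/2$. Its location is $r_o$.

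Consider a cube of side $2r_c+4$. Whatever the configuration outside, its partition function is at most that of the ideal gas. A perfect seed near its center does not interact with the outside. The conditional probability of such a seed is therefore bounded below. Using disjoint cubes we find, for $R\le\ell\equiv\lfloor L/10\rfloor$,

$$\operatorname{Prob}(\text{no perfect seed within distance }R\text{ of }y)\le Ce^{-cR^d}. \tag{19}$$

We now select a nearby seed in a smooth way. For $R=1,\dots,\ell$ choose cutoffs $0\le\phi_R(x_P)\le1$ with uniformly bounded derivatives. They are supported on seeds within $R$ of $y$, and equal 1 on perfect seeds within $R/2$. Let $n_R=\sum_P\phi_R(x_P)$. Let $0\le\vartheta\le1$ be smooth, equal to 1 on $[0,\frac12]$ and to 0 on $[1,\infty)$. Then

$$\Theta_R(P)=\phi_R(x_P)\frac{1-\vartheta(n_R)}{n_R}\prod_{R'<R}\vartheta(n_{R'}),\qquad\sum_{R\le\ell}\sum_P\Theta_R(P)=1-\prod_{R\le\ell}\vartheta(n_R). \tag{20}$$

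Call a family *localized* if it is a sum over $R\le\ell$ of pieces with the following two properties. The marked particles of the $R$th piece lie within $R+3$ of $y$, and that piece satisfies (13) with $C$ replaced by $Ce^{-cR^d}$. Multiplication by a regular family preserves this property. So does multiplication by a localized family, since the terms can be grouped by the larger radius.

The function $\Theta_R$ depends only on particles within $R+1$ of $y$. Its derivatives are bounded by powers of their number. For $R\ge2$ it vanishes if there is a perfect seed within $(R-1)/2$, and this remains so when particles are added. By (19), $\sum_R\Theta_R$ is localized. The same argument applies to its $y$-derivatives. It also applies after summing over some members of $P$ with coefficients whose derivatives are bounded by powers of $R$.

Outside an event of probability $Ce^{-cL^d}$, the sum in (20) equals 1 for all $y$, even after any two particles are removed. We shall use this in identities between vector fields acting on $\Psi$. The resulting errors have the form $\langle\Psi\nabla^*W\rangle$ plus a static average. Here $W$ vanishes off the exceptional event, and $\|\nabla^*W\|_4\le L^C$. The errors are thus $O(e^{-cL^d}(1+\mathcal E))$, and will not be written.

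### D. Arbitrary pairs

*For every localized family $g_y$ with two marked particles,*

$$\Big|\int dy\Big\langle\sum_{j\ne k}g_y(x_j,x_k,\Gamma\setminus\{j,k\})\,\big(Y_{jk}\Psi+r_{jk}\cdot Er_{jk}\big)\Big\rangle\Big|\le C(\sqrt V\,\mathcal E+1). \tag{21}$$

To prove this, insert (20) for $\Gamma\setminus\{j,k\}$, and use (8) to mark $j$, $k$ and the seed. The expression becomes $\sum_R(G^R|Y_{jk}\tilde\Psi)$. There are now $d+4$ marked particles, all within $R+3$ of $y$, and $\mathcal N_p(G^R)\le Ce^{-cR^d}$. We treat one term $G=G^R$ in two steps.

In the first step the seed launches $o$ toward $j$ and $o'$ toward $k$. Let $q=r-v$ denote positions at time $-1$ under free motion. The vectors $q_{ol}=q_o-q_l$, $l=1,\dots,d$, are shorter than 1 and form a uniformly nondegenerate basis. So do the $q_{o'l}$. We can therefore define coefficients $t_l,t'_l$ and a vector field $Z$ by

$$\sum_lt_lq_{ol}=r_j-q_o,\qquad\sum_lt'_lq_{o'l}=r_k-q_{o'},\qquad Z=\sum_l\big(t_lY^{-1}_{ol}+t'_lY^{-1}_{o'l}\big).$$

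The superscript $-1$ is the time. The field $Z$ leaves all $q$'s and $x_j,x_k$ fixed. It is divergence free and commutes with $Y_{jk}$. Let $G_t$ be $G$ transported by its flow, so that $\partial_tG_t=-ZG_t$. Then

$$(G|Y_{jk}\tilde\Psi)=(G_1|Y_{jk}\tilde\Psi)+\int_0^1dt\,(Y_{jk}G_t|Z\tilde\Psi). \tag{22}$$

The flow changes the positions and velocities of the seed by $O(R)$, and has derivatives $O(R)$. The ratio of Maxwellians is at most $e^{CR^2}$, so

$$\mathcal N_p(G_t)\le e^{CR^2}\mathcal N_p(G)\qquad(0\le t\le1). \tag{23}$$

All pairs occurring in $Z$ are in contact at time $-1$. Hence (18) bounds the integral in (22).

In the second step we treat $G_1$. Put $\tau=1/(CR)$ with $C$ large. On the support of $G_1$, the four separations

$$\Delta_0=r_{oo'}-v_{oo'},\qquad\Delta_1=r_{jo},\qquad\Delta_2=r_{ko'},\qquad\Delta_3=\Delta_0+\tau v_{oo'}$$

are shorter than 1. Thus (18) applies to the Hamiltonian vector fields $\mathcal Y_m$ of $h_m=\frac12|\Delta_m|^2$.

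The Poisson brackets of the components are $\{\Delta_{m\alpha},\Delta_{n\beta}\}=\omega_{mn}\delta_{\alpha\beta}$, with constants $\omega_{mn}$. In particular $\omega_{10}=1$, $\omega_{20}=-1$ and $\omega_{30}=-2\tau$ are nonzero. Moreover,

$$\{h_m,h_0\}=\omega_{m0}\,\Delta_m\cdot\Delta_0,\qquad\{h_n,\Delta_m\cdot\Delta_0\}=\omega_{n0}\,\Delta_n\cdot\Delta_m+\omega_{nm}\,\Delta_n\cdot\Delta_0 .$$

Every $\Delta_m\cdot\Delta_n$ is therefore a linear combination of brackets of at most three $h$'s. So is $|r_{jk}|^2$, because

$$r_{jk}=\Delta_1-\Delta_2+\Delta_0+(\Delta_3-\Delta_0)/\tau .$$

Passing to vector fields and expanding the commutators gives

$$Y_{jk}=\sum_{m=0}^3\mathcal P_m\mathcal Y_m . \tag{24}$$

The $\mathcal P_m$ are differential operators in $x$ of order at most two, with polynomial coefficients of size $R^C$. We move them onto $G_1$. This does not enlarge the support, so (18) applies again.

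Only finitely many norms have been used. The left side of (21) is therefore at most $C\sqrt V\mathcal E\sum_Re^{CR^2-cR^d}$, up to the negligible error. The sum converges because $d\ge3$, which proves (21).

In summary, the dissipation controls exchanges between arbitrary nearby pairs, whether or not the graph of contacts percolates.

## IV. Shear and bulk viscosity

### A. Lower bound

Let $\theta_j^P(y)$ be the barycentric coordinates of $y$ with respect to the simplex $r_o,r_1,\dots,r_d$ of a seed $P$. They may be negative, and are set to zero if $j$ is not a vertex. Put

$$\theta_j(y)=\sum_{R\le\ell}\sum_P\Theta_R(P)\theta^P_j(y).$$

By Sec. III C, $\theta_j$ and its $y$-derivatives are localized. Using the images of the $r_j$ nearest to $y$, we have

$$\sum_j\theta_j(y)=1,\qquad\sum_j\theta_j(y)r_j=y . \tag{25}$$

We interpolate $u_j=\partial_{v_j}\Psi$ by the periodic field $\bar u(y)=\sum_j\theta_j(y)u_j$. Since $Y_{jk}\Psi=r_{jk}\cdot(u_j-u_k)$, the derivatives of (25) give the strain of this field as

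$$\varepsilon_{\alpha\beta}\equiv\tfrac12(\partial_\alpha\bar u_\beta+\partial_\beta\bar u_\alpha)=-\tfrac12\sum_{j,k}\partial_\alpha\theta_j\,\partial_\beta\theta_k\,Y_{jk}\Psi . \tag{26}$$

Replacing $u_j$ by $Er_j$ in the same identity gives $E_{\alpha\beta}$.

Now apply (21) to $g=-\frac12E_{\alpha\beta}\partial_\alpha\theta_j\partial_\beta\theta_k$, with repeated Greek indices summed. Periodicity gives $\int dy\,\varepsilon_{\alpha\beta}=0$, and we are left with

$$V\operatorname{tr}E^2\le C(\sqrt V\mathcal E+1).$$

For large $L$ this is the lower bound in (2).

### B. Decomposition of the conservative stress

We now assume (9). A field $\psi(r,\Gamma)$ is called *local* if

$$\|\partial^m_x\psi(r,\Gamma\cup x)\|_p+(1+|r'-r|)^p\,\|\partial^m_{x,x'}D_{x'}\psi(r,\Gamma\cup x)\|_p\le C(1+|v|+|v'|)^C \tag{27}$$

for any number of added particles $x$, one further particle $x'=(r',v')$, and all $m,p$. The constants are uniform in the positions and in $L$.

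Products of local fields are local. By (A1), so is a sum over particles $i$ of terms that obey (27) with an additional rapidly decreasing factor in $|r_i-r|$. For translation covariant fields $\partial_r\psi=-\sum_i\partial_{r_i}\psi$, so their $r$-derivatives are local too.

For a field $A$ that depends only on positions, put

$$D^*A=\sum_iA(r_i,\Gamma\setminus i)-a\int dr\,\lambda A .$$

By (8), $\langle GD^*A\rangle=a\int dr\langle\lambda A\,D_rG\rangle$. Let $\bar J$ be the average of $J_C$ over velocities. Three further facts are proved in Appendices A3 and A4.

(iii) $\bar J=D^*A$ for a local, translation covariant field $A$ that depends only on positions.

(iv) Let $\sigma$ be a local field of mean zero that depends only on positions. Let $\pi$ be a local field that is linear in the velocities. Then, for every nonrandom $h$,

$$\Big\|\int h\sigma\Big\|_p+\Big\|\int h\pi\Big\|_p\le C\|h\|_{L^2}. \tag{28}$$

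(v) For such fields, $\int h\sigma$ and $\int h\pi$ are regular if $\rho^\gamma h$ is bounded in $L^2$. The double integral $\iint h(r,r')\pi(r)\sigma(r')$ is regular if $\rho(r)^\gamma\rho(r')^\gamma h$ is bounded in $L^2$.

Take $\sigma=\lambda A$. It has mean zero, because $aV\langle\sigma\rangle=\langle N\bar J\rangle=0$.

Let $\chi$ be a smooth radial probability density supported in the unit ball, and $\chi_\ell(r)=\ell^{-d}\chi(r/\ell)$. Let $K$ and $K_1$ be the radial vector fields with

$$\nabla\cdot K=\chi-\chi_\ell,\qquad\nabla\cdot K_1=\delta_0-\chi*\chi ,$$

where $\delta_0$ is the Dirac function. By Gauss' theorem $K$ vanishes for $|r|\ge\ell$, while $K_1$ is integrable and vanishes for $|r|\ge2$. Uniformly in $\ell$, the components of $K$ and the function $\ell\chi_\ell$ belong to the class

$$|\partial^mk(r)|\le C_m(1+|r|)^{1-d-m}. \tag{29}$$

Functions in this class are square integrable, since $d\ge3$.

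The corrector is

$$\mathcal B=\sum_jv_j\cdot b_j,\qquad b_j=\lambda_j^{-1}\big[(K_1+\chi*K)*\sigma(\cdot,\Gamma\setminus j)\big](r_j), \tag{30}$$

where $\lambda_j=\lambda(r_j,\Gamma\setminus j)$. The total force on $j$ is $F_j=\partial_{r_j}\ln\lambda_j$. Put $A'=\lambda^{-1}\chi*\chi_\ell*\sigma$. Then $\int\lambda A'=\int\lambda A$, and hence

$$\sum_j(\partial_{r_j}+F_j)\cdot b_j=\sum_j(A-A')(r_j,\Gamma\setminus j)=\bar J-D^*A' .$$

Computing $\mathcal L_C\mathcal B$ now gives the exact decomposition

$$J_C=\mathcal L_C\mathcal B+\sum_i(v_i-\partial_{v_i})\cdot w_i+D^*A',\qquad w_i=Ev_i-\partial_{r_i}\mathcal B . \tag{31}$$

By (28), $b_j$ has bounded moments and $\|A'\|_p\le C\ell^{-d/2}$. Together with (27), this also gives $\int dr'\|D_{r'}A'(r)\|^2\le C\ell^{-d}$. Equations (8) and (A6) then yield

$$\|\mathcal B\|+\|X\mathcal B\|\le C\sqrt V,\qquad\|D^*A'\|\le C\ell^{-d/2}\sqrt V . \tag{32}$$

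We also need the following property of $w$. *For $k$ in the class (29), the sum $\sum_ik(r_i-y)w_i$ is regular. So is $w_j$, with $j$ marked.*

To see this, insert $\sigma(\cdot,\Gamma\setminus j)=\sigma(\cdot,\Gamma)-D_{r_j}\sigma(\cdot,\Gamma\setminus j)$ in the long-range part of (30). The result is

$$\mathcal B=\iint dr\,dr'\,\pi(r)\cdot K(r-r')\sigma(r')+\int dr\,\psi(r), \tag{33}$$

with

$$\pi(r)=\sum_j\chi(r_j-r)\frac{v_j}{\lambda_j},\qquad\psi(r)=\sum_j\chi(r_j-r)\frac{v_j}{\lambda_j}\cdot\big[K_1*\sigma-\chi*K*D_{r_j}\sigma\big](r_j,\Gamma\setminus j).$$

Both fields are local and linear in the velocities.

Apply $\mathcal D=\sum_ik(r_i-y)\partial_{r_i}$ to (33). Acting on a local field at $r$, this operator gives $\rho(r)^{1-d}$ times a local field. Translation invariance gives $\langle\sum_i\partial_{r_i}\sigma\rangle=0$, so the mean decays faster:

$$\langle\mathcal D\sigma(r)\rangle=\Big\langle\sum_i[k(r_i-y)-k(r-y)]\partial_{r_i}\sigma(r)\Big\rangle=O(\rho(r)^{-d}).$$

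After this mean is separated, $\mathcal D\mathcal B$ is a sum of integrals of the types in (v). Their kernels are bounded by constant multiples of

$$\big(\rho(r)^{1-d}+\rho(r')^{1-d}\big)(1+|r-r'|)^{1-d}\qquad\text{or}\qquad\rho^{1-d}\ln(1+\rho).$$

The second bound covers $|K|*\rho^{-d}$. The weighted $L^2$ conditions hold because $4\gamma<d-2$. The kinetic part $\sum_ik(r_i-y)Ev_i$ is also a single integral of this type.

Finally, differentiate (33) with respect to a marked position $r_j$. Each term is an integral over $r$ of a factor that decreases rapidly in $|r-r_j|$, multiplied by $1$, $K*\sigma(r)$ or $K*\pi(r)$. By (v) the last two are regular about the point $r$. Changing the center from $r$ to $y$ costs only a power of $1+|r-y|$. Thus $w_j$ is regular.

### C. Upper bound

We insert (31) in $\langle J_C\Psi\rangle$. Parity in the velocities gives $\langle J_C\mathcal B\rangle=0$, so (10) implies

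$$\langle\Psi\mathcal L_C\mathcal B\rangle=-z\langle\mathcal B\Psi\rangle-\langle X\mathcal B\cdot\xi\rangle .$$

By (32) and $\|\Psi\|\le L\mathcal E$, the first and last terms of (31) contribute at most $C\sqrt V\mathcal E$.

The middle term contributes $\langle\sum_iw_i\cdot u_i\rangle$. We split

$$u_i=[u_i-\chi*\bar u(r_i)]+(\chi-\chi_\ell)*\bar u(r_i)+\chi_\ell*\bar u(r_i). \tag{34}$$

For the first part, the numbers $\delta_{ij}-\chi*\theta_j(r_i)$ have zero sum over $j$ and zero first moment in $r_j$. Hence, for every $y$ within distance 1 of $r_i$,

$$u_{i\alpha}-\chi*\bar u_\alpha(r_i)=-\sum_{j,k}[\delta_{ij}-\chi*\theta_j(r_i)]\,\partial_\alpha\theta_k(y)\,Y_{jk}\Psi .$$

Averaging over $y$ with weight $\chi(r_i-y)$ puts this contribution in the form $\int dy\langle\sum g_yY_{jk}\Psi\rangle$, with

$$g_y=-\partial_\alpha\theta_k(y)\Big[\chi(r_j-y)w_{j\alpha}-\int dy'\,\theta_j(y')\sum_i\chi(r_i-y)\chi(r_i-y')w_{i\alpha}\Big].$$

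By Sec. IV B this family is localized.

For the second part, note that $K$ is the gradient of a compactly supported function, and that $\nabla^2\bar u_\alpha=\partial_\beta(2\varepsilon_{\alpha\beta}-\delta_{\alpha\beta}\operatorname{tr}\varepsilon)$. Its contribution is therefore

$$\int dy\,\Big\langle\Big[\sum_iK_\beta(r_i-y)w_{i\alpha}\Big](2\varepsilon_{\alpha\beta}-\delta_{\alpha\beta}\operatorname{tr}\varepsilon)(y)\Big\rangle .$$

The bracket is regular. By (26), this contribution has the same form as the first, again with a localized $g_y$.

For localized $g_y$ the static term in (21) is $O(V)$. The first two parts of (34) thus contribute at most $C(\sqrt V\mathcal E+V)$.

The third part contributes

$$\int dy\,\Big\langle\Big[\sum_i\chi_\ell(r_i-y)w_i\Big]\cdot\sum_j\theta_j(y)\partial_{v_j}\Psi\Big\rangle .$$

The bracket is $\ell^{-1}$ times a regular family. We mark $j$ and use (16), which gives the bound $C\ell^{-1}\sqrt V\|\Psi\|\le C\sqrt V\mathcal E$.

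Since $\|m\|\le C\sqrt V$, the last expression in (11) now yields

$$\mathcal E^2\le C(\sqrt V\mathcal E+V).$$

Therefore $\mathcal E^2\le CV$, which is the upper bound in (2).

### D. Einstein–Helfand form

The Helfand moment is the time integral of the total stress, including its random part:

$$M(t)=\int_0^t\Big(J\,d\tau+\sqrt2\sum_{i<j}m_{ij}\,dW_{ij}\Big).$$

Itô's formula gives $\int_0^\infty e^{-zt}dM=\Psi(\Gamma_0)+\sqrt2\int_0^\infty e^{-zt}\xi\cdot dW$. By (11) its mean square is $V\mu(z)/z$. Since $M$ has stationary increments, there is a positive spectral measure $\nu$ with

$$\mu(z)=\int\frac{z\,\nu(d\omega)}{z^2+\omega^2},\qquad\frac{\langle M(t)^2\rangle}{2Vt}=\int\frac{1-\cos\omega t}{t\omega^2}\,\nu(d\omega).$$

The second integral is at most $C\mu(1/t)$ and at least $ct\,\nu([-1/t,1/t])$. Splitting the first integral at $|\omega|=1/t$ gives

$$\mu(z)\le z^{-1}\nu([-1/t,1/t])+2zt\,\mu(1/t).$$

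Choose $z$ to be a small fixed multiple of $1/t$. Then (2) implies $\nu([-1/t,1/t])\ge c/t$.

Consequently, *under (4) and (9), for $1\le t\le cL^2$,*

$$c\le\frac{\langle M(t)^2\rangle}{2Vt}=\mu_\infty+\int_0^td\tau\Big(1-\frac\tau t\Big)\mathcal C(\tau)\le C . \tag{35}$$

The equality follows by multiplying by $t$ and comparing Laplace transforms.

## V. Conclusions

The main results are the bounds (2) and (35). They hold for the full many-particle dynamics, with central friction of finite range and any fixed positive strength. In $d\ge3$ the shear and bulk viscosities defined by the generalized Green–Kubo formula cannot vanish. Under the static condition (9) they cannot diverge. If one lets $L\to\infty$ and then $z\to0$, every limit point lies in $[c,C]$. Some lower cutoff on $z$ is necessary at finite $L$, because the stress overlaps with products of conserved quantities.

Condition (3) holds at all densities for the ideal DPD fluid. It also holds at all densities for interacting examples such as $U=-\ln(1-\phi*\phi)$, where $\phi\ge0$ is a smooth radial bump with $\int\phi^2<1$. Any enlargement of the range in which (9) is known for periodic boxes enlarges the range of the upper bound.

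The dimension enters twice. It makes the absence of seeds, of probability $e^{-cR^d}$, outweigh the cost $e^{CR^2}$ in (23). It also makes the kernel (29) square integrable. The second requirement fails logarithmically in $d=2$, in agreement with the expected long time tail.

Convergence of $\mu(z)$ remains open. So does the case of hard spheres, for which neither (6) nor the moment bounds on $\lambda^{-1}$ are available.

## Appendix A: Equilibrium estimates

We write $N_i\ge1$ for the number of particles within a fixed distance of particle $i$, at least $r_c$. Where $N_i$ is differentiated, a smooth upper bound is meant.

### A1. Sums over marked particles

The sum $\sum_P\prod_{l\in P}\rho_l^{-d-1}$ has bounded moments. Hölder's inequality with these weights, followed by (8), gives

$$\Big\|\sum_Pg(x_P,\Gamma\setminus P)\Big\|_p^{2p}\le C\int dx\,\varphi(x)\prod_l\rho_l^{2p(d+1)}\,\langle|g(x,\Gamma)|^{2p}\rangle . \tag{A1}$$

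To prove (16), put $g=a^{-n}H/(\varphi\lambda)$ and

$$W_i=\int dy\sum_{P\ni i}g_{y,i}(x_P,\Gamma\setminus P),$$

where $g_{y,i}$ is the component of $g_y$ that belongs to particle $i$. By (8), $S=-\nabla^*W$.

Let $\mathcal H$ be the Hamiltonian. Two integrations by parts give the standard identity, and the bound,

$$\|\nabla^*W\|^2=\Big\langle\sum_{i,j}\operatorname{tr}(\nabla_iW_j\nabla_jW_i)+W\cdot(\nabla\nabla\mathcal H)W\Big\rangle\le C\Big\langle\sum_{i,j}|\nabla_jW_i|^2+\sum_iN_i|W_i|^2\Big\rangle . \tag{A2}$$

Next, $|XS|^2\le C\sum_kN_k^2|\partial_{v_k}S|^2$, and

$$N_k\partial_{v_k}\nabla^*W=\nabla^*(N_k\partial_{v_k}W)+\partial_{v_k}W\cdot\nabla N_k+N_kW_k^v ,$$

where $W_k^v$ is the velocity part of $W_k$. We apply (A2) to the first term on the right. It follows that $\|S\|^2+\|XS\|^2$ is bounded by the mean of the sums of $|W_i|^2$, $|\nabla_kW_i|^2$ and $|\nabla_j\nabla_kW_i|^2$, weighted by fixed powers of $N_i$ and $N_k$.

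For every $m$ and every $\gamma'>0$, the variable $\max_kN_k^m\rho_k^{-\gamma'}$ has bounded moments. The powers of $N_i,N_k$ can therefore be absorbed in powers of $\rho_i$ and in the weights of (12). The price is a factor $\Xi_y$ with bounded moments.

The triangle inequality, and the Cauchy–Schwarz inequality in $y$, bound the weighted sums by

$$C\int dy\,\Xi_y^2\Big(\sum_P[x_P]^{d+1}|g_y|_y\Big)^2 . \tag{A3}$$

Here $|g_y|_y$ includes the derivatives with respect to $x_P$. By (A1) the mean of (A3) is at most $CV\mathcal N_p(H)^2$. This proves (16).

For (15), form $W_i$ in the same way from $|G|$. The left side of (15) is at most

$$\Big\langle\sum_iW_i\sum_j|\xi_{ij}|\Big\rangle\le C\|\xi\|\Big\langle\sum_iN_iW_i^2\Big\rangle^{1/2},$$

and the last average is bounded as in (A3).

### A2. The conservative flow

For differential operators and for the free motion of the marked particles, (i) is immediate from (14). It remains to treat the flow $\Gamma_t$ generated by $\mathcal L_C=\sum_k\mathcal V_k\cdot\nabla_k$. Related propagation bounds for lattices go back to Ref. [19].

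Take $0\le t\le1$; negative times are treated alike. Let $\Phi_i(\tau)$ and $\Phi_{ij}(\tau)$ be the first and second derivatives of $e^{\tau\mathcal L_C}\Phi$, evaluated at $\Gamma_{t-\tau}$. They obey

$$\dot\Phi_i=\sum_k(\nabla_i\mathcal V_k)\Phi_k,\qquad\dot\Phi_{ij}=\sum_k\big[(\nabla_i\mathcal V_k)\Phi_{kj}+(\nabla_j\mathcal V_k)\Phi_{ik}+(\nabla_i\nabla_j\mathcal V_k)\Phi_k\big].$$

The coefficients are sums of bounded contributions from single particles and from interacting pairs. Interacting particles have comparable weights $\rho$, and $|\dot\rho_i|\le|v_i|$.

Form the norm (12) with the decreasing exponent $\gamma(1-\tau/2)$. Bounding each product by a sum of squares gives

$$\frac d{d\tau}|\Phi|^2\le\Lambda(\Gamma_{t-\tau})|\Phi|^2,\qquad\Lambda=\max_i\big(CN_i+C|v_i|-c\ln\rho_i\big)_+ . \tag{A4}$$

The negative logarithm comes from the decreasing exponent. For $cp>d$,

$$\langle e^{p\Lambda}\rangle\le1+\Big\langle\sum_i\rho_i^{-cp}e^{pC(N_i+|v_i|)}\Big\rangle\le C_p . \tag{A5}$$

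By Jensen's inequality and stationarity, $\exp\int_0^t\Lambda(\Gamma_\tau)d\tau$ has bounded moments. Integrating (A4) and applying Hölder's inequality proves (i).

### A3. Birth and death dynamics

Only positions enter in this subsection. Since $\lambda(r',\Gamma\cup r)=[1-f(r-r')]\lambda(r',\Gamma)$, two applications of (8) give

$$\|D^*A\|^2=a\int\langle\lambda A^2\rangle+a^2\iint\Big\langle\lambda(r)\lambda(r')\big[(1-f)\,D_{r'}A(r)\,D_rA(r')+f\,A(r)A(r')\big]\Big\rangle , \tag{A6}$$

where $f=f(r-r')$.

For $A=DG$ this is the coercivity identity of Refs. [17,18]. The first term in square brackets is then nonnegative. Plancherel's theorem and $\lambda^2\le\lambda$ bound the second, and give

$$\|D^*DG\|^2\ge(1+a\inf\hat f)\langle GD^*DG\rangle .$$

By the spectral theorem, (3) implies (9).

Now assume (9). We have $\operatorname{Var}N\ge\langle N\rangle^2/\|D^*1\|^2\ge cV$, while the velocity average of the unsubtracted stress has variance at most $CV$. Hence $c_1$ in (7) is bounded. We may therefore write $\bar J=\int dy\,j_y$, where

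$$j_y=\sum_i\chi(r_i-y)\Big[\operatorname{tr}E-c_1+\tfrac12\sum_{k\ne i}r_{ik}\cdot EF_{ik}\Big]-c_0/V$$

has mean zero and bounded moments.

The operator $-D^*D$ generates a birth and death process. Each particle dies at rate 1. Births are attempted with Poisson intensity $a\,dr\,dt$. Each particle $i$ present independently vetoes an attempt at $r$ with probability $f(r-r_i)$.

Put $G_t(x,\Gamma)=(e^{-tD^*D}j_y)(\Gamma\cup x)$. We need three estimates.

*Decay.* Let $x$ range over a product of unit cubes. By (8), the moment bounds on $\lambda^{-1}$, and (9),

$$\int dx\,\langle|G_t|\rangle\le C\|e^{-tD^*D}j_y\|\le Ce^{-ct}.$$

*Propagation.* An extra particle at $r$ can affect $j_y$ at time $t$ only through a time-ordered chain of attempts, with steps at most $r_c$, that leads from $r$ to within $r_c+1$ of $y$. A chain of length $n$ has probability at most $(Ct)^n/n!$. Hence

$$\langle|D_rG_t|\rangle\le Ce^{Ct-c|r-y|}.$$

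*Smoothness.* Condition on all randomness except the vetoes cast by the added particles $x$. Apart from its direct smooth dependence on $x$, the conditional mean of $j_y$ is multilinear in their veto probabilities. Only attempts within $r_c$ of $x$ contribute to derivatives, and their number is Poisson with mean at most $Ct$. Also, $j_y$ and its derivatives are bounded by a polynomial in the number of initial particles and attempts near $y$. Hence, for all $m,p$,

$$\|\partial_x^mG_t\|_p\le C(1+t)^C .$$

By the first two estimates, the $L^1$ norm of $D_rG_t$ over $\Gamma$ and over unit cubes in $(r,x)$ is at most $Ce^{-c(t+|r-y|)}$. We interpolate this with the third estimate. Hölder's inequality gives the same form of bound in every $L^p$. Sobolev interpolation and embedding in $(r,x)$ then give

$$\|\partial^m_{r,x}D_rG_t\|_p\le Ce^{-c(t+|r-y|)}, \tag{A7}$$

where $c>0$ depends on $m$, $p$ and the number of added particles.

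A double difference $D_rD_{r'}G_t$ obeys (A7) both with $r$ and with $r'$, and so obeys the geometric mean of the two bounds. Therefore

$$A(r,\Gamma)=\int_0^\infty dt\int dy\,D_re^{-tD^*D}j_y$$

is local. It is translation covariant and satisfies $D^*A=\bar J$. This proves (iii).

### A4. Long-range sums

We first prove (28) for $S=\int h\sigma$, with $\|h\|_{L^2}=1$. Locality gives

$$\|D_rS\|_p\le C\int dr'\,|h(r')|(1+|r-r'|)^{-d-1}.$$

As a function of $r$, the right side is bounded in both $L^2$ and $L^\infty$. Thus (9) bounds $\|S\|_2$. Applied to $S^m$, it gives

$$\|S\|_{2m}^{2m}\le\|S\|_m^{2m}+C\|S\|_{2m}^{2m-2}+C .$$

All moments follow by induction over $m=2,4,\dots$.

For a local field $\psi$, added particles $x$ and a derivative $\partial_x^m$, put $\psi'=\partial_x^m\psi(r,\Gamma\cup x)$ and $\omega_i=(1+|r_i-r|)^{d+2}$. Define

$$Q_\psi(r)^2=\sum_i\omega_i|\nabla_i\psi'|^2+\sum_{i,j}\omega_i\omega_j|\nabla_i\nabla_j\psi'|^2+\big(1+\operatorname{dist}(r,x)\big)^{d+2}\big|\psi'-\delta_{m0}\psi(r,\Gamma)\big|^2 .$$

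The last term is absent if no particles are added. By (27) and (A1), the moments of $Q_\psi(r)$ are bounded by powers of $[x]$, uniformly in $r$. The Cauchy–Schwarz inequality in $r$ gives

$$\Big|\int h\psi'\Big|_y\le\Big|\int h\,\psi(r,\Gamma)\Big|+C\Big(\int\rho^{2\gamma}|h|^2Q_\psi^2\Big)^{1/2}. \tag{A8}$$

This pointwise inequality also holds for Hilbert space valued $h$, provided $h$ is not differentiated.

Given the positions, $\int h\pi$ is a centered Gaussian variable. Its variance is

$$\sum_i\Big|\int h\,\partial_{v_i}\pi\Big|^2\le C\int|h|^2Q_\pi^2 , \tag{A9}$$

even if $h$ depends on the positions. Minkowski's inequality now completes the proof of (28). Together with (A8), this proves (v) for single integrals.

For the double integral we use Leibniz' rule and apply (A8) in each variable. With $\rho'=\rho(r')$, this produces terms of four kinds:

$$\Big|\iint h\pi\sigma\Big|,\qquad\Big(\int dr\,\rho^{2\gamma}Q_\pi^2\Big|\int dr'\,h\sigma\Big|^2\Big)^{1/2},$$

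$$\Big(\int dr'\,\rho'^{2\gamma}Q_\sigma^2\Big|\int dr\,h\pi\Big|^2\Big)^{1/2},\qquad\Big(\iint(\rho\rho')^{2\gamma}|h|^2Q_\pi^2Q_\sigma^2\Big)^{1/2}.$$

By (A9), the moments of the first are bounded by those of the second. By (28) and the inequalities of Minkowski and Hölder, the $L^p$ norms of the other three are at most $C[x]^C\|(\rho\rho')^\gamma h\|_{L^2}$. This proves (v).
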